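\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Qsf}{\mathsf{Q}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\coRT}{\mathsf{coRT}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\ADS}{\mathsf{ADS}}
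\newcommand{\CAC}{\mathsf{CAC}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\GP}{\mathsf{GP}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\uh}{{\upharpoonright}}

\title{Implications between Ramsey-like theorems for pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Ramsey-like theorem for pairs asserts that every coloring avoiding one finite set of patterns has an infinite set avoiding another. We characterize all the implications between these statements over $\omega$-models of weak K\"onig's lemma and the grouping principle, in terms of a game on finite edge-colored cliques. The game turns theorems of structural Ramsey theory into separations over $\RCA_0$. For almost every pattern, we determine exactly which patterns can be avoided by means of it over $\RCA_0$. We do the same for the Erd\H{o}s-Moser theorem, answering two questions of Le Hou\'erou and Patey. We also show that the thin set theorem for pairs and three colors does not imply the Erd\H{o}s-Moser theorem, answering a question of Liu and Patey.
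\end{abstract}

\section{Introduction}

Ramsey's theorem for pairs ($\RT^2_k$) asserts that whenever the pairs of integers are given $k$ colors, some infinite set has all its pairs of one color. Many of its consequences are obtained by restricting the colorings, like the Ascending Descending Sequence principle ($\ADS$) and the Chain-Antichain principle ($\CAC$), or by relaxing homogeneity, like the Erd\H{o}s-Moser theorem ($\EM$) and the thin set theorem ($\TS^2_k$). Separating these statements has been a central task of reverse mathematics. Lerman, Solomon and Towsner~\cite{LST} proved that $\EM$ does not imply $\RT^2_2$ and that $\ADS$ does not imply $\CAC$. Towsner~\cite{Tow} obtained the latter separation in the presence of weak K\"onig's lemma, and Liu and Patey~\cite{LP} proved that $\TS^2_4$ does not imply $\EM$. Each proof rests on an invariant designed for the statements at hand.

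Patey~\cite{Pat22} gathered all these principles into one syntactic family, the Ramsey-like theorems, and proposed to study it as a whole. For the statements $\RT^2_2(p)$, which ask for an infinite set avoiding a single pattern~$p$, Mimouni and Patey~\cite{MP} found which ones preserve several known invariants. Le Hou\'erou and Patey~\cite{LHP} then identified the top of the implication order: $\RT^2_2(p)$ implies $\RT^2_2$ over $\omega$-models exactly when $p$ is a separable permutation. They put forward the structure of the whole order as the main open problem~\cite[Question 9.1]{LHP}.

In this article, we give a combinatorial criterion for an implication between arbitrary Ramsey-like theorems for pairs (Main Theorem~\ref{main1}). It mentions only finite colorings and involves no computability theory. When the criterion fails, the implication fails over $\RCA_0$. When it holds, the implication holds in every $\omega$-model of two weak principles, namely weak K\"onig's lemma and the grouping principle. For $\EM$, and for almost every statement $\RT^2_2(p)$, we obtain an explicit answer over $\RCA_0$ itself (Main Theorem~\ref{main2}).

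\subsection{Reverse mathematics}

We refer to Simpson~\cite{Sim} for the base theory $\RCA_0$ and for weak K\"onig's lemma ($\WKL$). By \emph{$\omega$-model} we mean an $\omega$-model of $\RCA_0$, identified with a Turing ideal. The cohesiveness principle $\COH$ states that for every sequence of sets $R_0,R_1,\dots$, there is an infinite set which, for each~$i$, is almost contained in $R_i$ or in its complement.

Let $f$ be a coloring of pairs. A sequence of non-empty sets $A_0<A_1<\cdots$ is an \emph{$f$-grouping} if $f$ is constant on $A_i\times A_j$ whenever $i<j$. In a finite grouping, the last set may be infinite. The \emph{quotient} of the grouping is the coloring which gives $\{i,j\}$ this constant value. The following principle is due to Patey and Yokoyama~\cite{PY}.

\begin{statement}[Grouping principle]
$\GP$ is the statement ``Let $\LL$ be a family of finite sets, closed under supersets, such that every infinite set has a subset in~$\LL$. For every $k$ and every $f:[\NN]^2\to k$, there is an infinite $f$-grouping made of members of~$\LL$.''
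\end{statement}

\subsection{Ramsey-like statements}

A \emph{$k$-pattern} of size $|p|=\ell\geq1$ is a function $p:[\ell]^2\to k$. If $f$ is a coloring or a pattern and $E$ is a non-empty finite set of its points, then $f\uh E$ is the pattern obtained by listing $E$ in increasing order. We call it a \emph{sub-pattern} of~$f$, and say that $f$ \emph{contains} it. A set $X$ \emph{$f$-avoids} a set of patterns $V$ if $f\uh E\notin V$ for every such $E\subseteq X$. When $X$ is the set of all points, we say that $f$ \emph{avoids}~$V$. The class of $k$-patterns avoiding $V$ is written $\Av(V)$.

\begin{statement}[{Patey~\cite[Definition 3.1]{Pat22}}]
Let $V$ and $W$ be finite sets of $k$-patterns of size at least~$2$. $\RT^2_k(V,W)$ is the statement ``For every $f:[\NN]^2\to k$ avoiding $V$, some infinite set $f$-avoids~$W$.'' We call it a \emph{Ramsey-like statement}, with \emph{promise}~$V$ and \emph{target}~$W$.
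\end{statement}

Let $H$ be the set of non-constant $2$-patterns of size~$3$. For $c<2$, let $\tau_c$ be the \emph{non-transitivity pattern}, given by $\tau_c(0,1)=\tau_c(1,2)=c$ and $\tau_c(0,2)=1-c$. As in~\cite{LHP}, we write
\[
\RT^2_2(p)=\RT^2_2(\emptyset,\{p\}),\qquad \coRT^2_2(p)=\RT^2_2(\{p\},H).
\]
Then $\RT^2_2$ is $\RT^2_2(\emptyset,H)$, and $\EM$ is equivalent to $\RT^2_2(\tau_0)$. By Hirschfeldt and Shore~\cite{HS}, $\ADS$ is equivalent to $\RT^2_2(\{\tau_0,\tau_1\},H)$ and $\CAC$ to $\coRT^2_2(\tau_1)$. The statement $\TS^2_k$, that every $k$-coloring omits a color on some infinite set, has an empty promise, and its target consists of the patterns of size at most $2k$ using all the colors.

The \emph{dual} of a $2$-pattern $p$ is $\bar p=1-p$. A \emph{permutation} is identified with the $2$-pattern which gives color $1$ to its inversions. The permutations form the class $\Av(\{\tau_0,\tau_1\})$.

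\subsection{The thinning game}

A \emph{module} of a pattern $p$ is an interval $I$ of its points such that each point outside $I$ is joined to all of $I$ in a single color. The pattern is \emph{prime} if $|p|\geq2$ and it has no module $I$ with $2\leq|I|<|p|$. For instance, $\tau_0$, $\tau_1$, the permutation $1302$ and all patterns of size~$2$ are prime.

\begin{definition}
A pattern $r$ \emph{strongly avoids} $W$ if every $w\in W$ has a prime sub-pattern which $r$ does not contain. The set $W$ is \emph{robust} if every pattern avoiding $W$ strongly avoids it.
\end{definition}

Every set of prime patterns is robust, and so are $H$ and the target of $\TS^2_k$. Thus all the promises and targets of $\RT^2_2$, $\EM$, $\ADS$, $\CAC$ and $\TS^2_k$ are robust.

\begin{definition}
Let $\Gamma$ be a finite set of Ramsey-like statements and let $\Qsf=\RT^2_m(V,W)$. The \emph{$n$-round $(\Gamma,\Qsf)$-game} is played by Builder and Painter. Builder starts by choosing an $m$-pattern $s$ which strongly avoids~$V$, called the \emph{board}. Let $J_0$ be its set of points. In round $i<n$, either Painter passes and $J_{i+1}=J_i$, or the players move as follows.
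\begin{itemize}
\item Painter chooses $\RT^2_k(V',W')\in\Gamma$ and a coloring $t:[J_i]^2\to k$ avoiding~$V'$.
\item Builder chooses a non-empty $J_{i+1}\subseteq J_i$ such that $t\uh J_{i+1}$ strongly avoids~$W'$.
\end{itemize}
Painter wins if $s\uh J_n$ avoids~$W$.
\end{definition}

\begin{maintheorem}\label{main1}
Let $\Gamma$ be a finite set of Ramsey-like statements and $\Qsf$ be a Ramsey-like statement. The following are equivalent:
\begin{itemize}
\item[(1)] every $\omega$-model of $\WKL+\GP+\Gamma$ satisfies $\Qsf$;
\item[(2)] for some $n$, Painter has a winning strategy in the $n$-round $(\Gamma,\Qsf)$-game.
\end{itemize}
If (2) fails, then some stable computable instance of $\Qsf$ has no solution in some $\omega$-model of $\WKL+\GP+\COH+\Gamma$. If the promise of $\Qsf$ and the targets of the members of $\Gamma$ are robust, then $\GP$ can be omitted from~(1).
\end{maintheorem}

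Hirschfeldt and Jockusch~\cite{HJ} describe implication over $\omega$-models by a game whose moves are infinite sets subject to computability constraints. The point of Main Theorem~\ref{main1} is that, for Ramsey-like statements, finite objects suffice.

\subsection{Consequences over $\RCA_0$}

Builder's task is a problem of structural Ramsey theory, and the theorems of that subject provide winning strategies. Call a $2$-pattern \emph{well-connected} if, for each $c<2$, its graph of pairs of color $c$ remains non-empty and connected after the deletion of any two (possibly empty) independent sets of that graph. The proportion of $2$-patterns of size $\ell$ which are prime and well-connected tends to~$1$ (Lemma~\ref{lem:random}).

\begin{maintheorem}\label{main2}
Let $p$ be a non-transitivity pattern or a well-connected prime pattern. For every $2$-pattern $q$ of size at least $2$, the following are equivalent:
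\begin{itemize}
\item[(1)] $q$ contains $p$ or $\bar p$;
\item[(2)] $\RCA_0\vdash\RT^2_2(p)\to\RT^2_2(q)$;
\item[(3)] every $\omega$-model of $\WKL+\GP+\COH+\RT^2_2(p)$ satisfies $\RT^2_2(q)$.
\end{itemize}
\end{maintheorem}

In particular, $\EM$ implies $\RT^2_2(q)$ exactly when $q$ is not a permutation. So $\EM$ does not imply $\RT^2_2(1302)$, and $\RT^2_2$ is not a strong minimal cover of~$\EM$. This answers Questions 9.2 and 9.3 of~\cite{LHP}. We also show that $\TS^2_3$ implies no statement $\RT^2_2(q)$, which answers Question 2.18 of~\cite{LP}. Finally, every countable partial order in which each element has finitely many elements above it embeds into the statements $\RT^2_2(p)$. Over $\omega$-models of $\WKL+\GP$, no other partial order does.

\subsection{Organization}

Section~\ref{sec:prime} turns strategies for Painter into implications. The converse takes three steps. We define a preservation property in Section~\ref{sec:hyp}, prove one preservation theorem covering all Ramsey-like statements in Section~\ref{sec:forcing}, and build the model in Section~\ref{sec:model}. Section~\ref{sec:ramsey} derives separations from Ramsey classes. Section~\ref{sec:order} proves Main Theorem~\ref{main2} and studies the order of the statements $\RT^2_2(p)$. Section~\ref{sec:questions} lists what remains open.

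\subsection{Notation}

We identify $\ell$ with $\{0,\dots,\ell-1\}$, write $f(x,y)$ for $f(\{x,y\})$ when $x<y$, and write $A<B$ if every element of $A$ is smaller than every element of~$B$. A coloring $f$ is \emph{stable} if $\lim_y f(x,y)$ exists for every~$x$. Principles are applied to colorings of an infinite set through its increasing enumeration.

A set $X$ is \emph{$Z$-dominated} if every $Z\oplus X$-computable function is bounded pointwise by a $Z$-computable one. By the relativized hyperimmune-free basis theorem~\cite{JS}, if $X$ is $Z$-dominated, then every non-empty $\Pi^0_1(Z\oplus X)$ subclass of $K^\NN$, with $K\in\NN$, has a member $Y$ such that $X\oplus Y$ is $Z$-dominated.

\section{Prime patterns and strategies for Painter}\label{sec:prime}

The role of the grouping principle is to upgrade avoidance to strong avoidance. A \emph{selector} of $W$ is a set obtained by choosing one prime sub-pattern of each $w\in W$. There are finitely many selectors, and a pattern strongly avoids $W$ if and only if it avoids one of them.

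\begin{lemma}\label{lem:subst}
Let $U$ be a set of prime patterns and let $A_0<\dots<A_n$ be an $f$-grouping. If the quotient avoids $U$ and each $A_i$ $f$-avoids~$U$, then $\bigcup_iA_i$ $f$-avoids~$U$.
\end{lemma}
\begin{proof}
Suppose $E\subseteq\bigcup_iA_i$ and $f\uh E\in U$. Each non-empty $E\cap A_i$ is a module of $f\uh E$. So either $E$ lies in one $A_i$, or $E$ meets each $A_i$ at most once and $f\uh E$ is a sub-pattern of the quotient. Both cases are excluded.
\end{proof}

For separable permutations, the next lemma appears in~\cite[Section 8]{LHP}.

\begin{lemma}\label{lem:strong}
Let $\M$ be an $\omega$-model, $f\in\M$ a coloring, and $X\in\M$ an infinite set $f$-avoiding a finite set $W$ of patterns of size at least~$2$. If $\M\models\GP$ or $W$ is robust, then some infinite $Y\subseteq X$ in $\M$ $f$-avoids a selector of~$W$.
\end{lemma}
\begin{proof}
If $W$ is robust, then each finite initial segment of $X$ avoids a selector. One selector serves infinitely often, so we can take $Y=X$.

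Suppose $\M\models\GP$. Treating the members of $W$ in turn, we may assume that $W=\{w\}$, and we argue by induction on $|w|$. If $w$ is prime, we are done. Otherwise, let $I$ be a module with $2\leq|I|<|w|$. Let $w_1=w\uh I$, and let $w_0$ be obtained from $w$ by deleting all points of $I$ but one. Both are proper sub-patterns of $w$ of size at least~$2$.

If some infinite subset of $X$ in $\M$ avoids $w_1$, apply the induction hypothesis to it. If not, $\GP$ gives an infinite $f$-grouping $F_0<F_1<\cdots$ in $\M$, made of subsets of $X$ each containing a copy of~$w_1$. The set $\{\min F_i:i\in\NN\}$ avoids~$w_0$. Indeed, in a copy of $w_0$, we could replace the point standing for $I$ by a copy of $w_1$ from the same $F_i$, and obtain a copy of~$w$. Apply the induction hypothesis to~$w_0$.
\end{proof}

We now describe Builder's winning positions. Let $\Psf=\RT^2_k(V',W')$ and let $\Dc$ be a class of patterns of size at least~$2$. We write
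\[
s\to_\Psf\Dc
\]
if for every $k$-pattern $t$ of size $|s|$ avoiding $V'$, there is a set $J$ such that $s\uh J\in\Dc$ and $t\uh J$ strongly avoids~$W'$.

Given $\Gamma$ and $\Qsf=\RT^2_m(V,W)$, let $\Dc_0$ be the class of $m$-patterns containing a member of $W$, and let
\[
\Dc_{n+1}=\{s\in\Dc_n: s\to_\Psf\Dc_n\text{ for every }\Psf\in\Gamma\}.
\]
By induction on $n$, the class $\Dc_n$ is computable, every pattern containing a member of $\Dc_n$ is in $\Dc_n$, and Builder can win $n$ rounds on a board $s$ exactly when $s\in\Dc_n$. So condition (2) of Main Theorem~\ref{main1} says that, for some $n$, no member of $\Dc_n$ strongly avoids~$V$.

\begin{proposition}\label{prop:painter}
Let $\M$ be an $\omega$-model of $\WKL+\Gamma$ in which $\Qsf$ fails. Suppose that $\M\models\GP$, or that $V$ and the targets of the members of $\Gamma$ are robust. Then for every $n$, some member of $\Dc_n$ strongly avoids~$V$.
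\end{proposition}
\begin{proof}
Let $f\in\M$ be an instance of $\Qsf$ with no solution in~$\M$. We show by induction on $n$ that every infinite $X\in\M$ has a finite subset $E$ with $f\uh E\in\Dc_n$. This suffices, since by Lemma~\ref{lem:strong} some such $X$ $f$-avoids a selector of~$V$.

The case $n=0$ holds because $X$ is not a solution. Assume the property for $n$, and suppose that $X$ is a counter-example for $n+1$. For every long enough initial segment $E$ of $X$, we have $f\uh E\in\Dc_n\setminus\Dc_{n+1}$. Hence, for one $\Psf=\RT^2_k(V',W')\in\Gamma$, the relation $f\uh E\to_\Psf\Dc_n$ fails for infinitely many of these~$E$.

Consider the $k$-colorings $t$ of the pairs of a finite initial segment of $X$ such that $t$ avoids $V'$, and no $J$ has both $f\uh J\in\Dc_n$ and $t\uh J$ strongly avoiding~$W'$. They form an infinite $f\oplus X$-computable tree with computably bounded branching. By $\WKL$, it has a path $g:[X]^2\to k$ in~$\M$. By $\Psf$ and Lemma~\ref{lem:strong}, some infinite $Y\subseteq X$ in $\M$ $g$-avoids a selector of~$W'$. Then $f\uh J\notin\Dc_n$ for every finite $J\subseteq Y$, contradicting the induction hypothesis.
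\end{proof}

\section{Hyperimmunity for patterns}\label{sec:hyp}

To use a board against computable objects, we blow up its points into long intervals. The resulting notion is a relative of hyperimmunity as used in~\cite{Pat17}, of the $2$-hyperimmunity of Liu and Patey~\cite{LP}, and especially of Towsner's linear requirements~\cite{Tow}, which also restrain successive blocks uniformly.

\begin{definition}
Let $f:[\NN]^2\to m$, let $s$ be an $m$-pattern of size $\ell\geq2$, and let $h:\NN\to\NN$. An \emph{$h$-large copy} of $s$ is an $f$-grouping of finite intervals $I_0<\dots<I_{\ell-1}$ with quotient $s$, such that $h(\min I_j)\leq\max I_j$ for every~$j$. The coloring $f$ is \emph{$s$-hyperimmune relative to $Z$} if it has an $h$-large copy of $s$ for every $Z$-computable function~$h$.
\end{definition}

\begin{lemma}\label{lem:hyp}
Suppose $f$ is $s$-hyperimmune relative to~$Z$.
\begin{itemize}
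\item[(1)] No infinite $Z$-computable set $f$-avoids~$s$.
\item[(2)] If $X$ is $Z$-dominated, then $f$ is $s$-hyperimmune relative to $Z\oplus X$.
\end{itemize}
\end{lemma}
\begin{proof}
For (1), let $h(a)$ be the least element $\geq a$ of the given set. The set meets every interval of an $h$-large copy. For (2), note that an $h'$-large copy is $h$-large whenever $h\leq h'$.
\end{proof}

The next construction is a finite-injury argument of the kind used in~\cite[Section 2]{MP} and~\cite[Section 7]{LHP}, arranged so that Lemma~\ref{lem:subst} applies.

\begin{proposition}\label{prop:instance}
Let $U$ be a finite set of prime $m$-patterns such that $\Av(U)$ has a member of size at least~$2$. There is a stable computable $f:[\NN]^2\to m$ which avoids $U$ and is $s$-hyperimmune relative to $\emptyset$ for every $s\in\Av(U)$ of size at least~$2$.
\end{proposition}
\begin{proof}
Fix a color $c$ occurring in a member of $\Av(U)$. By Lemma~\ref{lem:subst}, all constant patterns of color $c$ avoid~$U$. Let $(s_e,\varphi_e)_{e\in\NN}$ effectively list all pairs made of a member of $\Av(U)$ of size at least $2$ and a partial computable function.

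\smallskip
\textbf{Construction.} We give each $y\in\NN$ a finitely supported \emph{address} $\alpha_y:\NN\to\NN$, with $\alpha_y(e)<|s_e|$. Let $\alpha_0$ be identically~$0$. Say that $e\leq y$ \emph{requires attention} at stage $y$ if $\alpha_y(e)<|s_e|-1$ and $\varphi_e(a)$ halts within $y$ steps with value at most~$y$, where $a$ is least such that $\alpha_a$ and $\alpha_y$ agree on $[0,e]$. If no $e$ requires attention, let $\alpha_{y+1}=\alpha_y$. Otherwise, take the least such $e$, and obtain $\alpha_{y+1}$ from $\alpha_y$ by adding $1$ to coordinate $e$ and resetting all later coordinates to~$0$.

The addresses are lexicographically non-decreasing. For $x<y$, let $f(x,y)=c$ if $\alpha_x=\alpha_y$. Otherwise, let $f(x,y)=s_e(\alpha_x(e),\alpha_y(e))$, where $e$ is the first coordinate at which the addresses differ.

\smallskip
\textbf{Verification.} For each $e$, the restriction of $\alpha_y$ to $[0,e]$ is non-decreasing in a finite linear order, so $\alpha_y$ converges pointwise to some~$\alpha$. If $\alpha_x=\alpha$, then $f(x,y)=c$ for all $y>x$. Otherwise, the first difference between $\alpha_x$ and $\alpha_y$, and the value of $\alpha_y$ there, are eventually constant. So $f$ is stable.

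We show by induction on $|E|$ that every finite set $E$ $f$-avoids~$U$. If all its elements have the same address, then $f\uh E$ is constant of color~$c$. Otherwise, split $E$ according to the first coordinate $e$ at which the addresses do not all agree. This gives an $f$-grouping of smaller sets whose quotient is a sub-pattern of~$s_e$, and Lemma~\ref{lem:subst} applies.

Finally, suppose $\varphi_e$ is total, and let $\ell=|s_e|$. Let $a_0$ be the first stage at which the coordinates below $e$ have their final values. Then $\alpha_{a_0}(e)=0$, and coordinate $e$ goes on to take the values $1,\dots,\ell-1$, first at some stages $a_1<\dots<a_{\ell-1}$. By construction, $\varphi_e(a_j)<a_{j+1}$ for $j<\ell-1$. The intervals $[a_j,a_{j+1})$, followed by a long enough interval starting at $a_{\ell-1}$, form a $\varphi_e$-large copy of~$s_e$.
\end{proof}

\section{A preservation theorem}\label{sec:forcing}

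This section contains the core of the argument: adding a solution to a Ramsey-like statement costs only one round of the game.

\begin{theorem}\label{thm:step}
Let $f$ be a stable computable coloring, $\Psf$ a Ramsey-like statement, $Z$ a set, and $g$ a $Z$-computable instance of~$\Psf$. There are finitely many solutions $G_0,\dots,G_{d-1}$ to $g$ with the following property. Whenever $s\to_\Psf\Dc$ and $f$ is $s$-hyperimmune relative to $Z$, there are $i<d$ and $r\in\Dc$ such that $f$ is $r$-hyperimmune relative to $Z\oplus G_i$.
\end{theorem}

We use a disjunctive Mathias forcing, as in~\cite{SS,CJS}. The new ingredient is the density argument. Inside a large copy of $s$, we find a $g$-grouping whose blocks can continue every relevant computation. Its quotient is a move for Painter. Builder's answer then tells us which set $G_i$ to extend, and which blocks to use. We state the forcing abstractly, so that it also covers $\GP$ and~$\COH$.

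Throughout the section, fix a stable computable coloring $f$, a set $Z$, and a $Z$-computable $g:[\NN]^2\to k$.

\bigskip\noindent
\textbf{Reservoirs.} A \emph{reservoir} is an infinite $Z$-dominated set. If $X$ is a reservoir, so is every infinite $Z\oplus X$-computable set. A non-empty set $A$ is \emph{$a$-uniform} if $\min A\geq a$ and $g(x,\cdot)$ is constant on $A$ for each $x<a$. By the pigeonhole principle, every reservoir contains an $a$-uniform reservoir.

\begin{lemma}\label{lem:compact}
Let $X$ be a reservoir and $\mathcal A$ a $Z\oplus X$-computable family of finite sets, such that every reservoir $Y\subseteq X$ has a subset in~$\mathcal A$. For every $K\geq1$, there is $N$ such that every $K$-coloring of the points of $X\cap[0,N]$ has a monochromatic subset in~$\mathcal A$.
\end{lemma}
\begin{proof}
Otherwise, the $K$-colorings of $X$ with no monochromatic subset in $\mathcal A$ form a non-empty $\Pi^0_1(Z\oplus X)$ class. It has a member $\chi$ such that $X\oplus\chi$ is $Z$-dominated. An infinite color class of $\chi$ is a reservoir with no subset in~$\mathcal A$.
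\end{proof}

\noindent
\textbf{Sides.} Fix a reservoir $X^*$. A side specifies which finite sets may be added to a set under construction.

\begin{definition}
A \emph{side} is a pair $(\Sc,\Cc)$, where $\Sc$ is a $Z$-computable family of non-empty finite sets and $\Cc$ is a computable class of $k$-patterns closed under sub-patterns, which satisfies the two properties below. Here a \emph{$\Cc$-grouping} is a finite $g$-grouping with quotient in~$\Cc$.
\begin{itemize}
\item[(S1)] The union of a $\Cc$-grouping of members of $\Sc$ belongs to $\Sc$.
\item[(S2)] Every reservoir $X\subseteq X^*$ contains a set $E\in\Sc$ and a reservoir $Y$ such that $(E,Y)$ is a $\Cc$-grouping.
\end{itemize}
\end{definition}

Given sides $(\Sc_i,\Cc_i)_{i<d}$ and a class $\Dc$ of patterns of size at least $2$, say that $s$ \emph{arrows} $\Dc$ if for every $E\subseteq X^*$ of size $|s|$, letting $t=g\uh E$, there are $i<d$ and $J$ with $t\uh J\in\Cc_i$ and $s\uh J\in\Dc$.

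\begin{proposition}\label{prop:forcing}
Let $(\Sc_i,\Cc_i)_{i<d}$ be sides. There are infinite sets $(G_i)_{i<d}$ such that:
\begin{itemize}
\item[(1)] each $G_i$ has arbitrarily long initial segments in $\Sc_i$;
\item[(2)] for every $Z$-computable set $R$, each $G_i$ is almost contained in $R$ or in its complement;
\item[(3)] if $s$ arrows $\Dc$ and $f$ is $s$-hyperimmune relative to $Z$, then for some $i<d$ and $r\in\Dc$, $f$ is $r$-hyperimmune relative to $Z\oplus G_i$.
\end{itemize}
\end{proposition}

\begin{proof}
If $d=0$, no pattern arrows any class, so assume $d\geq1$. For a non-empty finite set $F$, write $\Phi_e^F(a){\downarrow}$ if the $e$th functional with oracle $Z\oplus F$ halts on $a$, with running time, output and queries to $F$ all at most $\max F$. This relation is $Z$-computable, and the computation persists in every set having $F$ as an initial segment.

\smallskip
\textbf{Conditions.} A condition is a tuple $(F_0,\dots,F_{d-1},X)$, where $X\subseteq X^*$ is a reservoir and each $F_i<X$ is finite. A condition $(\vec F',X')$ \emph{extends} $(\vec F,X)$ if $X'\subseteq X$ and, for each $i$, either $F_i'=F_i$, or $F'_i=F_i\cup\sigma$ for some $\sigma\subseteq X$ such that
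\[
\sigma\in\Sc_i\quad\text{and}\quad\sigma\cup E\in\Sc_i\text{ for every }E\in\Sc_i\text{ with }E\subseteq X'.
\]
This relation is transitive: if $\sigma'$ is added at a further step, with new reservoir $X''$, apply the displayed property to $\sigma'$ and to the sets $\sigma'\cup E$ with $E\in\Sc_i$, $E\subseteq X''$.

Suppose that $(E_0,\dots,E_{n-1},Y)$ is a $\Cc_i$-grouping of subsets of $X$, where $n\geq0$, each $E_u$ is in $\Sc_i$, and $Y$ is a reservoir. By (S1), replacing $F_i$ by $F_i\cup\bigcup_uE_u$ and $X$ by $Y$ gives an extension. We call it a \emph{basic extension}.

\smallskip
\textbf{Requirements.} Fix $s$ and $\Dc$ as in (3), and indices $e_0,\dots,e_{d-1}$. Only sub-patterns of $s$ matter, so we may assume that $\Dc$ is finite. A condition $(\vec F,X)$ \emph{meets} the requirement $(s,\Dc,\vec e)$ if, for some $i<d$, one of the following holds.
\begin{itemize}
\item[(a)] There is $a$ such that no $E\in\Sc_i$ with $E\subseteq X$ satisfies $\Phi_{e_i}^{F_i\cup E}(a){\downarrow}$.
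\item[(b)] There is an $f$-grouping of intervals $(I_0,\dots,I_{n-1},[b,\infty))$, with quotient in $\Dc$, such that $\Phi_{e_i}^{F_i}(\min I_u){\downarrow}\leq\max I_u$ for every $u<n$.
\end{itemize}

\textbf{Density.} Suppose, towards a contradiction, that no extension of $(\vec F,X)$ meets the requirement.

Call $y\in X$ \emph{$a$-winning} if $y\geq a$ and there are $i<d$, $n\geq1$, members $E_0,\dots,E_{n-1}$ of $\Sc_i$ inside $X\cap[0,a)$, and intervals $I_0,\dots,I_{n-1}$ inside $[0,a)$, such that:
\begin{itemize}
\item $(E_0,\dots,E_{n-1},\{y\})$ is a $\Cc_i$-grouping;
\item $(I_0,\dots,I_{n-1},\{y\})$ is an $f$-grouping with quotient in $\Dc$;
\item $\Phi_{e_i}^{F_i\cup E_0\cup\dots\cup E_{n-1}}(\min I_u){\downarrow}\leq\max I_u$ for every $u<n$.
\end{itemize}
Let $X_a$ be the set of those $y\in X$ with $y\geq a$ which are not $a$-winning. It is $Z\oplus X$-computable, uniformly in~$a$.

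\smallskip
\textbf{Claim 1:} $X_a$ is cofinite in $X$.

For fixed $a$, there are finitely many possibilities for $i$, $\vec E$, $\vec I$ and the two quotients. If the claim fails, one such choice is a witness for infinitely many~$y$. These $y$ form a reservoir $Y$, and $(\vec E,Y)$ is a $\Cc_i$-grouping. Let $r\in\Dc$ be the chosen $f$-quotient. For $x\in I_u$, we have $f(x,y)=r(u,n)$ for all $y\in Y$, hence for all large $y$, because $f$ is stable. So the basic extension given by $(\vec E,Y)$ satisfies~(b), a contradiction. This proves Claim~1.

\smallskip
Call a finite set $A\subseteq X_a$ \emph{$a$-rich} if it is $a$-uniform and has the following property. For every $i<d$ and every $\Cc_i$-grouping $(E_0,\dots,E_{n-1},A)$, where $n\geq0$ and the $E_u$ are members of $\Sc_i$ inside $X\cap[0,a)$, there is $E\in\Sc_i$ with $E\subseteq A$ and
\[
\Phi_{e_i}^{F_i\cup E_0\cup\dots\cup E_{n-1}\cup E}(a){\downarrow}.
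\]
Being $a$-rich is $Z\oplus X$-computable, uniformly in~$a$.

\smallskip
\textbf{Claim 2:} Every reservoir $Y\subseteq X_a$ has an $a$-rich subset.

We may assume that $Y$ is $a$-uniform. There are finitely many pairs $(i,\vec E)$ as above for which $(\vec E,Y)$ is a $\Cc_i$-grouping. Each gives a basic extension. This extension does not satisfy~(a), so some $E\in\Sc_i$ inside $Y$ yields the displayed convergence. Let $A\subseteq Y$ be a non-empty finite set containing one such $E$ for each pair. Since $Y$ is $a$-uniform, $(\vec E,A)$ is a $\Cc_i$-grouping exactly when $(\vec E,Y)$ is. So $A$ is $a$-rich. This proves Claim~2.

\smallskip
Let $\ell=|s|$. By the two claims and Lemma~\ref{lem:compact}, for each $a$ there is a least number $h(a)$ such that every $k^\ell$-coloring of $X_a\cap[0,h(a)]$ has a monochromatic $a$-rich subset. The function $h$ is $Z\oplus X$-computable. By Lemma~\ref{lem:hyp}(2), there is an $h$-large copy $I_0<\dots<I_{\ell-1}$ of~$s$. Let $a_j=\min I_j$, so that $X_{a_j}\cap[0,h(a_j)]\subseteq I_j$.

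We choose $a_j$-rich sets $A_j\subseteq X_{a_j}\cap I_j$ from right to left. Suppose $A_{j+1},\dots,A_{\ell-1}$ are chosen. Since $A_{j'}$ is $a_{j'}$-uniform, each $x\in I_j$ is joined to $A_{j'}$ in a single $g$-color, for each $j'>j$. Color $x$ by the tuple of these colors. This uses at most $k^\ell$ colors, and we let $A_j$ be a monochromatic $a_j$-rich subset of $X_{a_j}\cap[0,h(a_j)]$. In the end, $(A_0,\dots,A_{\ell-1})$ is a $g$-grouping inside~$X^*$.

Let $t$ be its quotient, which equals $g\uh\{\min A_j:j<\ell\}$. Since $s$ arrows $\Dc$, there are $i<d$ and $J=\{j_0<\dots<j_n\}$, with $n\geq1$, such that $t\uh J\in\Cc_i$ and $s\uh J\in\Dc$.

We now choose sets $E_u\subseteq A_{j_u}$ in $\Sc_i$, for $u<n$, from left to right. Suppose $E_0,\dots,E_{u-1}$ are chosen. Then $(E_0,\dots,E_{u-1},A_{j_u})$ is a $g$-grouping with quotient $t\uh\{j_0,\dots,j_u\}\in\Cc_i$. By richness of $A_{j_u}$, we can choose $E_u$ so that
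\[
\Phi_{e_i}^{F_i\cup E_0\cup\dots\cup E_u}(a_{j_u}){\downarrow}\leq\max E_u\leq\max I_{j_u}.
\]
The sets $E_0,\dots,E_{n-1}$ and the intervals $I_{j_0},\dots,I_{j_{n-1}}$ now witness that every $y\in A_{j_n}$ is $a_{j_n}$-winning. This contradicts $\emptyset\neq A_{j_n}\subseteq X_{a_{j_n}}$, and proves density.

\smallskip
\textbf{Construction.} By (S2), every condition has an extension in which a given $F_i$ is larger. Its reservoir can also be shrunk into any given $Z$-computable set or into the complement. Starting from $(\emptyset,\dots,\emptyset,X^*)$, build a decreasing sequence of conditions which enlarges each $F_i$ infinitely often, decides each $Z$-computable set in this way, and meets each of the countably many requirements. Let $G_i$ be the union of the sets~$F_i$. Then (1) and (2) hold.

\smallskip
\textbf{Verification.} Suppose (3) fails for $s$ and a finite~$\Dc$. For each $i<d$ and $r\in\Dc$, take a $Z\oplus G_i$-computable function $h_{i,r}$ such that there is no $h_{i,r}$-large copy of~$r$. Let $e_i$ be an index of $h_i=\max_r h_{i,r}$ relative to $Z\oplus G_i$. Some condition $(\vec F,X)$ of the sequence meets $(s,\Dc,\vec e)$, say on side~$i$.

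The set $G_i$ has arbitrarily long initial segments of the form $F_i\cup E$, with $E\in\Sc_i$ and $E\subseteq X$. Since $h_i$ is total, (a) is impossible. So (b) holds, and $(I_0,\dots,I_{n-1},[b,b+h_i(b)])$ is an $h_i$-large copy of a member of~$\Dc$. This contradicts the choice of~$h_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Let $\Psf=\RT^2_k(V',W')$. Choose a reservoir $X^*$ for which the set $C$ of colors taken by $g$ on $[X^*]^2$ is minimal. Let $U_0,\dots,U_{d-1}$ be those selectors of $W'$ which are avoided by the two-point pattern of some color in~$C$. Let $\Cc_i=\Av(U_i)$, and let $\Sc_i$ be the family of non-empty finite sets $g$-avoiding~$U_i$.

Property (S1) is Lemma~\ref{lem:subst}. For (S2), let $X\subseteq X^*$ be a reservoir, and let $c\in C$ be a color whose two-point pattern is in~$\Cc_i$. There is $x\in X$ such that $Y=\{y\in X:y>x\wedge g(x,y)=c\}$ is infinite. Indeed, otherwise a greedy search would give an infinite $Z\oplus X$-computable subset of $X$ omitting color $c$, against the minimality of~$C$. Then $(\{x\},Y)$ is a $\Cc_i$-grouping.

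Let the sets $G_i$ be given by Proposition~\ref{prop:forcing}. Each $G_i$ $g$-avoids $U_i$, so it is a solution. It remains to see that $s\to_\Psf\Dc$ implies that $s$ arrows~$\Dc$. Let $t=g\uh E$, where $E\subseteq X^*$ has size~$|s|$. Since $t$ avoids $V'$, there is $J$ such that $s\uh J\in\Dc$ and $t\uh J$ avoids a selector of~$W'$. As $|J|\geq2$ and the colors of $t$ are in $C$, this selector is one of the~$U_i$.
\end{proof}

Say that $G$ is \emph{harmless over $Z$} if, for every $s$ such that $f$ is $s$-hyperimmune relative to $Z$, it remains so relative to $Z\oplus G$.

\begin{proposition}\label{prop:gp}
Let $\LL$ be a $Z$-computable family of finite sets closed under supersets. There is a set $G$, harmless over $Z$, such that $Z\oplus G$ computes either an infinite set with no subset in $\LL$, or an infinite $g$-grouping made of members of~$\LL$. There is also a set which is harmless over $Z$ and cohesive for all $Z$-computable sets.
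\end{proposition}
\begin{proof}
If some reservoir has no subset in $\LL$, take it as $G$ and use Lemma~\ref{lem:hyp}(2). Suppose not. Call a non-empty $E\in\LL$ a \emph{block} if no non-empty proper initial segment of $E$ is in~$\LL$. Every reservoir contains a block, and a set splits into consecutive blocks in at most one way. Let $\Sc$ consist of the unions of non-empty finite $g$-groupings of blocks, let $\Cc$ be the class of all $k$-patterns, and let $X^*=\NN$.

Property (S1) is immediate. For (S2), let $X$ be a reservoir. By Lemma~\ref{lem:compact}, there is $N$ such that every $k$-coloring of $X\cap[0,N]$ has a monochromatic block. Let $Y\subseteq X$ be an $(N+1)$-uniform reservoir, and let $E\subseteq X\cap[0,N]$ be a block which is monochromatic for $x\mapsto g(x,\min Y)$. Then $(E,Y)$ is a $g$-grouping.

Apply Proposition~\ref{prop:forcing} to this single side. By (1), the resulting set $G$ splits into consecutive blocks, which form a $Z\oplus G$-computable $g$-grouping. Every $s$ arrows $\{s\}$, so $G$ is harmless by~(3). For the last assertion, let $\LL$ be the family of all finite sets and use~(2).
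\end{proof}

\section{From strategies for Builder to $\omega$-models}\label{sec:model}

Theorem~\ref{thm:step} need not preserve hyperimmunity for any fixed pattern. What it preserves is the existence of such a pattern at every level of the game.

\begin{proof}[Proof of Main Theorem~\ref{main1}]
Proposition~\ref{prop:painter} gives $(2)\to(1)$, and does so without $\GP$ in the robust case. Suppose now that (2) fails, and let $\Qsf=\RT^2_m(V,W)$. For every $n$, some member of $\Dc_n$ avoids a selector of~$V$. The classes $\Dc_n$ decrease and there are finitely many selectors, so one selector $U$ satisfies $\Dc_n\cap\Av(U)\neq\emptyset$ for all~$n$. Let $f$ be the stable computable coloring given by Proposition~\ref{prop:instance}. It avoids $U$, so it is an instance of~$\Qsf$.

Call a set $Z$ \emph{good} if for every $n$, there is $s\in\Dc_n$ such that $f$ is $s$-hyperimmune relative to~$Z$. The empty set is good. By Lemma~\ref{lem:hyp}(1) with $n=0$, no good set computes a solution to~$f$.

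\smallskip
\textbf{Claim:} If $Z$ is good and $\Psf\in\Gamma$, then every $Z$-computable instance of $\Psf$ has a solution $G$ such that $Z\oplus G$ is good.

Let $G_0,\dots,G_{d-1}$ be given by Theorem~\ref{thm:step}. For each $n$, take $s\in\Dc_{n+1}$ such that $f$ is $s$-hyperimmune relative to~$Z$. Since $s\to_\Psf\Dc_n$, there are $i_n<d$ and $r\in\Dc_n$ such that $f$ is $r$-hyperimmune relative to $Z\oplus G_{i_n}$. Some $i$ equals $i_n$ for infinitely many $n$. As the classes $\Dc_n$ decrease, $Z\oplus G_i$ is good. This proves the claim.

\smallskip
By the hyperimmune-free basis theorem and Lemma~\ref{lem:hyp}(2), the claim also holds for $\WKL$. Joining a set given by Proposition~\ref{prop:gp} preserves goodness as well. By dovetailing these steps, we obtain good sets $\emptyset=Z_0\leq_TZ_1\leq_T\cdots$ such that every instance of $\WKL$, of $\COH$ or of a member of $\Gamma$, and every pair $(g,\LL)$, which is computable in some $Z_j$, is treated at a later stage.

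Let $\M$ be the Turing ideal generated by the sets~$Z_j$. It satisfies $\WKL+\COH+\Gamma$. It satisfies $\GP$, since the first outcome of Proposition~\ref{prop:gp} is impossible when every infinite set in $\M$ has a subset in~$\LL$. Finally, $\M$ contains $f$ but no solution to~$f$.
\end{proof}

\begin{remark}
One cannot omit $\GP$ for all statements. Let $\Gamma=\emptyset$ and $\Qsf=\coRT^2_2(120)$. The prime sub-patterns of $120$ have size $2$, so all boards are constant and Painter wins. However, $\Qsf$ implies the existence of hyperimmune sets~\cite{CGP}, so it fails in some $\omega$-model of~$\WKL$.
\end{remark}

\section{Ramsey classes and separations}\label{sec:ramsey}

Builder's simplest strategy is to make Painter's coloring a function of the coloring of the board. For $2$-patterns $s$ and $r$, write $s\Rightarrow(r)_k$ if for every $k$-pattern $t$ of size $|s|$, there are $J$ and $\theta:2\to k$ such that $s\uh J=r$ and $t\uh J=\theta\circ r$.

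\begin{definition}
A class $\Kc$ of $2$-patterns has the \emph{pair Ramsey property} if for every $r\in\Kc$ and every $k\geq1$, there is $s\in\Kc$ with $s\Rightarrow(r)_k$.
\end{definition}

Recall that $\Kc$ is a \emph{Ramsey class} if for all $a,r\in\Kc$ and $k\geq 1$, there is $s\in\Kc$ such that every $k$-coloring of the copies of $a$ in $s$ is constant inside some copy of~$r$. Applying this to the two patterns of size $2$ in turn gives the pair Ramsey property.

\begin{theorem}\label{thm:classes}
The following are Ramsey classes:
\begin{itemize}
\item[(1)] all $2$-patterns (Abramson and Harrington~\cite{AH}, Ne\v{s}et\v{r}il and R\"odl~\cite{NR77});
\item[(2)] the permutations (Soki\'c~\cite{Sok}, B\"ottcher and Foniok~\cite{BF});
\item[(3)] $\Av(\{\tau_1\})$, that is, the partial orders with a linear extension (Ne\v{s}et\v{r}il and R\"odl; see Paoli, Trotter and Walker~\cite{PTW}).
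\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:canonical}
Let $\Qsf=\RT^2_2(V,W)$. Let $\Kc$ be a class of patterns strongly avoiding $V$, with the pair Ramsey property, and let $r_0\in\Kc$ contain a member of~$W$. Suppose that for every $\RT^2_k(V',W')\in\Gamma$, every $r\in\Kc$ containing $r_0$ and every $\theta:2\to k$,
\[
\text{if $\theta\circ r$ avoids $V'$, then it strongly avoids $W'$.}
\]
Then some $\omega$-model of $\WKL+\GP+\COH+\Gamma$ does not satisfy~$\Qsf$.
\end{lemma}
\begin{proof}
Let $K$ bound the numbers of colors of the members of $\Gamma$, and choose $r_{n+1}\in\Kc$ with $r_{n+1}\Rightarrow(r_n)_K$. Then $r_{n+1}$ contains $r_n$, and the hypothesis gives $r_{n+1}\to_\Psf\{r_n\}$ for every $\Psf\in\Gamma$. By induction, $r_n\in\Dc_n$ for all~$n$. Apply Main Theorem~\ref{main1}.
\end{proof}

\begin{corollary}\label{cor:ts}
For all $2$-patterns $p$ and $q$ of size at least $2$, some $\omega$-model of $\WKL+\GP+\COH+\TS^2_3+\coRT^2_2(p)$ does not satisfy $\RT^2_2(q)$. In particular, $\TS^2_3$ does not imply $\EM$, and no statement $\coRT^2_2(p)$ implies~$\RT^2_2$.
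\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:canonical} to the class of all $2$-patterns, with $r_0$ containing $q$, $p$ and~$\bar p$. Let $r$ contain~$r_0$. If $\theta:2\to3$, then $\theta\circ r$ omits a color. If $\theta:2\to2$ and $\theta\circ r$ avoids $p$, then $\theta$ is constant.
\end{proof}

The same lemma strengthens the separation of $\ADS$ from $\CAC$ of~\cite{LST,Tow}.

\begin{corollary}
Some $\omega$-model of $\WKL+\GP+\TS^2_3+\ADS$ does not satisfy~$\CAC$.
\end{corollary}
\begin{proof}
Take $\Kc=\Av(\{\tau_1\})$ and $r_0=\tau_0$. If $r$ contains $\tau_0$ and $\theta\circ r$ is a permutation, then $\theta$ is constant. The case of $\TS^2_3$ is as before.
\end{proof}

Conversely, the pair Ramsey property can be read off from $\omega$-models. Any classification of these implications must therefore account for structural Ramsey theory.

\begin{corollary}
Let $V$ be a finite set of prime $2$-patterns of size at least~$3$. Then $\Av(V)$ has the pair Ramsey property if and only if, for every $q\in\Av(V)$ of size at least $2$, some $\omega$-model of $\WKL+\TS^2_3$ does not satisfy $\RT^2_2(V,\{q\})$.
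\end{corollary}
\begin{proof}
The forward direction follows from Lemma~\ref{lem:canonical}. For the converse, fix $q\in\Av(V)$ and $k\geq 2$. By Lemma~\ref{lem:subst}, we may enlarge $q$ so that it uses both colors. Let $\Psf$ state that every $2k$-coloring takes at most two colors on some infinite set. This is a Ramsey-like statement with a robust target, and it follows from $\TS^2_3$ by merging colors repeatedly. So $\WKL+\Psf$ does not imply $\RT^2_2(V,\{q\})$ over $\omega$-models. By Main Theorem~\ref{main1}, some $s\in\Av(V)$ satisfies $s\to_\Psf\{q\}$.

Given a $k$-pattern $t$ of size $|s|$, apply this to the product coloring $(s,t)$. We get a copy of $q$ on which $(s,t)$ takes at most two values. Since $s$ already takes two values there, $t$ is a function of $s$ on this copy.
\end{proof}

\section{The order of the statements $\RT^2_2(p)$}\label{sec:order}

In this section, all patterns have two colors unless stated otherwise. We first show that well-connected patterns define classes with the pair Ramsey property. The proof is the partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{NR81}. We include it because we need it for ordered graphs, induced copies, and both colors at once.

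\begin{proposition}\label{prop:partite}
If $p$ is well-connected, then $\Av(\{p,\bar p\})$ has the pair Ramsey property.
\end{proposition}
\begin{proof}
Fix $r\in\Av(\{p,\bar p\})$ and $k$. By Theorem~\ref{thm:classes}(1), there is a pattern $v$ with $v\Rightarrow(r)_k$.

A \emph{picture} is a finite set $A$, together with a map $\pi$ from $A$ to the points of $v$ and a family of subsets called \emph{sheets}, each mapped bijectively by $\pi$ onto a copy of $r$ in~$v$. A pair is \emph{visible} if it lies in a sheet. Give each visible pair the $v$-color of its image, and give all other pairs color~$0$. Ordering $A$ so that $\pi$ is non-decreasing, we obtain a pattern in which every sheet is a copy of~$r$.

Call $S\subseteq A$ \emph{solid} if its graph of pairs of color $1$ remains non-empty and connected after the deletion of any two independent sets. The picture is \emph{clean} if every solid set lies in a sheet. Copies of $p$ and $\bar p$ are solid, so a clean picture avoids both. Let $A_0$ consist of pairwise disjoint sheets, one above each copy of $r$ in~$v$. It is clean.

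\smallskip
\textbf{Amalgamation.} Let $A$ be a clean picture and $e$ a pair of points of~$v$. The visible pairs inside $\pi^{-1}(e)$ form a bipartite graph $B$, whose sides are the two fibers. By the induced bipartite Ramsey theorem (see~\cite[Section 9.3]{Die}), there is a bipartite graph $B'$ such that every $k$-coloring of its edges is constant on the image of some side-preserving induced embedding of~$B$. For each side-preserving induced embedding of $B$ into $B'$, glue a copy of $A$ to $B'$ along it, keeping the copies disjoint outside~$B'$. Let $A'$ be the resulting picture, whose sheets are those of the copies and whose map $\pi$ sends the sides of $B'$ to the points of~$e$.

A pair lying in two copies lies in $B'$, and the embeddings are induced. So a pair inside a copy is visible in $A'$ only if it is visible in that copy. By the choice of $B'$, every $k$-coloring of the pairs of $A'$ is constant on the visible pairs above $e$ of some copy of~$A$.

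We check that $A'$ is clean. Let $S\subseteq A'$ be solid. The two sides of $B'$ are independent, so $S\setminus B'$ is non-empty and connected. It therefore lies in a single copy of~$A$. For $x\in S\cap B'$, the set $(S\setminus B')\cup\{x\}$ is also connected. So $x$ shares a sheet with a point of $S\setminus B'$, and belongs to the same copy. Thus $S$ lies in one copy of $A$, and hence in a sheet.

\smallskip
\textbf{Conclusion.} Starting from $A_0$, amalgamate once for each pair $e$, and let $s$ be the pattern of the last picture. It avoids $p$ and~$\bar p$. Given a $k$-coloring $t$ of its pairs, go backwards through the amalgamations. This yields a copy of $A_0$ in which the $t$-color of a visible pair depends only on its image under~$\pi$. We get a partial $k$-coloring of the pairs of $v$, which we complete arbitrarily. On some copy of $r$ in $v$, it has the form $\theta\circ r$. The sheet above this copy shows that $s\Rightarrow(r)_k$.
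\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2}]
For $(1)\to(2)$, apply $\RT^2_2(p)$ to the given coloring or to its dual. The implication $(2)\to(3)$ is immediate. Suppose that (1) fails, so that $q$ belongs to $\Kc=\Av(\{p,\bar p\})$. This class has the pair Ramsey property, by Theorem~\ref{thm:classes}(2) or Proposition~\ref{prop:partite}. For $r\in\Kc$ and $\theta:2\to2$, the pattern $\theta\circ r$ is $r$, $\bar r$ or constant. Since $p$ is prime and non-constant, $\theta\circ r$ strongly avoids~$\{p\}$. By Lemma~\ref{lem:canonical} with $r_0=q$, (3) fails.
\end{proof}

\begin{lemma}\label{lem:random}
The proportion of patterns of size $\ell$ which are prime and well-connected tends to $1$ as $\ell\to\infty$.
\end{lemma}
\begin{proof}
Choose the colors independently and uniformly. An interval of size $j$, with $2\leq j<\ell$, is a module with probability $2^{-(j-1)(\ell-j)}\leq2^{-(\ell-2)}$, and there are at most $\ell^2$ intervals. By the union bound and Chernoff's inequality, with probability tending to $1$, every homogeneous set has size at most $3\log_2\ell$, and any two points have at least $\ell/5$ common neighbors in each color. For large $\ell$, any two points then keep a common neighbor in each color after two homogeneous sets are deleted.
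\end{proof}

From now on, we consider the statements $\RT^2_2(p)$ for non-constant $p$, which are the true ones. We first describe the level just below $\RT^2_2$.

\begin{corollary}\label{cor:top}
Over $\omega$-models, the statements $\RT^2_2(p)$ strictly below $\RT^2_2$ have exactly two maximal elements up to equivalence, namely $\EM$ and $\RT^2_2(1302)$.
\end{corollary}
\begin{proof}
By~\cite{LHP}, every $\RT^2_2(p)$ implies $\RT^2_2$ over $\omega$-models, or follows from $\EM$, or follows from $\RT^2_2(1302)$. By Main Theorem~\ref{main2}, $\EM$ does not imply $\RT^2_2(1302)$. The reverse non-implication is due to Mimouni and Patey~\cite{MP}. It also follows from Main Theorem~\ref{main1}: since $1302$ is prime of size $4$, Builder can keep the whole board $\tau_0$ in every round. So the two statements are incomparable, and both are strictly below~$\RT^2_2$.
\end{proof}

Recall that $\Qsf$ is \emph{computably reducible} to $\Psf$ if every instance $f$ of $\Qsf$ computes an instance of $\Psf$ each of whose solutions, joined with $f$, computes a solution to~$f$. By Corollary~\ref{cor:top}, $\RT^2_2(1302)$ is strictly below $\RT^2_2$ and not below~$\EM$. So $\RT^2_2$ is not a strong minimal cover of $\EM$, whether over $\RCA_0$, over $\omega$-models, or for computable reducibility. For this last ordering, no connectivity assumption is needed.

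\begin{theorem}
Let $p$ be prime of size at least $3$, and let $|q|\geq2$. Then $\RT^2_2(q)$ is computably reducible to $\RT^2_2(p)$ if and only if $q$ contains $p$ or~$\bar p$.
\end{theorem}
\begin{proof}
If $q$ contains $p$ or $\bar p$, use the given coloring or its dual. Suppose that $q$ avoids both. By Theorem~\ref{thm:classes}(1), there is $s$ with $s\Rightarrow(q)_2$, and then $s\to_{\RT^2_2(p)}\{q\}$. Let $f$ be given by Proposition~\ref{prop:instance} with $U=\emptyset$. By Theorem~\ref{thm:step}, every computable instance of $\RT^2_2(p)$ has a solution $G$ relative to which $f$ is $q$-hyperimmune. By Lemma~\ref{lem:hyp}(1), $G$ computes no infinite set $f$-avoiding~$q$.
\end{proof}

We finish by determining which partial orders occur. Call a partial order \emph{upward finite} if each element has finitely many elements above it. Stronger statements are regarded as higher.

\begin{theorem}
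A countable partial order embeds into the statements $\RT^2_2(p)$, ordered by implication over $\omega$-models of $\WKL+\GP$, if and only if it is upward finite. In that case, one map is also an embedding for implication over $\RCA_0$ and over all $\omega$-models.
\end{theorem}
\begin{proof}
Fix $q$, and suppose that $\RT^2_2(p)$ implies $\RT^2_2(q)$ over $\omega$-models of $\WKL+\GP$. Every prime sub-pattern of $p$ has size at most~$|q|$, since otherwise Builder could keep the whole board $q$ in every round. By Lemma~\ref{lem:strong}, in these models $\RT^2_2(p)$ depends only on the set of prime sub-patterns of~$p$. So there are finitely many such statements up to equivalence, and the order is upward finite.

For the converse, we build an antichain. For $\ell\geq30$, let $u_\ell$ be the pattern of size $\ell$ giving color $1$ to the pairs at cyclic distance at most $3$ modulo~$\ell$. Its graph of color $1$ is connected and $6$-regular.

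\smallskip
\textbf{Claim 1:} $u_\ell$ is prime. Let $I$ be a module with $2\leq|I|<\ell$ and let $j=\max I$. Modulo $\ell$, the point $j+1$ is outside $I$ and is joined to $j$ in color $1$, so $|I|\leq6$. Then $j+3$ is outside $I$, and it is joined to $j$ and $j-1$ in different colors, a contradiction.

\smallskip
\textbf{Claim 2:} $u_\ell$ is well-connected. For color $1$, two independent sets cannot cover three cyclically consecutive points. So some points remain, and consecutive remaining points are at distance at most~$3$. For color $0$, an independent set has at most $7$ points, while any two points have at least $\ell-14>14$ common neighbors.

\smallskip
\textbf{Claim 3:} If $\ell\neq\ell'$, then $u_{\ell'}$ avoids $u_\ell$ and $\bar u_\ell$. Indeed, a connected $6$-regular graph has no proper non-empty $6$-regular subgraph, and the graph of color $1$ of $\bar u_\ell$ has degree $\ell-7>6$.

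\smallskip
Given a countable upward finite order, assign distinct integers $\ell(a)\geq30$ to its elements. Let $p_b$ be obtained by placing the patterns $u_{\ell(a)}$, for $a\geq b$, one after another in order of size, with color $0$ between them. If $a\geq b$, then $p_b$ contains $p_a$, so $\RCA_0\vdash\RT^2_2(p_a)\to\RT^2_2(p_b)$. If $a\not\geq b$, then $p_b$ avoids $u_{\ell(a)}$ and its dual, by Claims 1 and 3 and Lemma~\ref{lem:subst}. By Main Theorem~\ref{main2}, some $\omega$-model of $\WKL+\GP$ satisfies $\RT^2_2(u_{\ell(a)})$, hence $\RT^2_2(p_a)$, but not $\RT^2_2(p_b)$.
\end{proof}

In particular, over $\RCA_0$ the statements $\RT^2_2(p)$ contain every finite partial order, an infinite antichain and an infinite descending chain.

\section{Open questions}\label{sec:questions}

All the separations in this article hold over $\RCA_0$. In the other direction, our proof of Main Theorem~\ref{main1} uses $\WKL$ to assemble Painter's finite colorings, and $\GP$ to handle non-robust sets of patterns. We do not know whether they are needed for the statements $\RT^2_2(p)$.

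\begin{question}
If $\RT^2_2(p)$ implies $\RT^2_2(q)$ over $\omega$-models of $\WKL+\GP$, does it do so over all $\omega$-models?
\end{question}

The winner of the game on a given board is computable, but condition (2) of Main Theorem~\ref{main1} quantifies over the number of rounds and over the boards. It is thus a $\Sigma^0_2$ condition, and we have not given a decision procedure.

\begin{question}
Is implication between Ramsey-like statements over $\omega$-models of $\WKL+\GP$ decidable?
\end{question}

\begin{question}
Does Main Theorem~\ref{main2} hold for every prime pattern of size at least~$3$? Does it hold for $1302$?
\end{question}

\begin{question}
Is there a finite game characterizing the implications between Ramsey-like statements for $n$-tuples, when $n\geq3$?
\end{question}

\end{document}
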